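\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\gk}{{\mathfrak k}}
\newcommand{\rest}{{\restriction}}
\newcommand{\LST}{{\rm LST}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\cl}{c\ell}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title{Odd Partitions and Failures of Sequence Locality in A.E.C.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Shelah. For each
infinite $\theta$, some a.e.c.\ with $\LST$ number $\theta$, amalgamation
and intersections fails $(2^\kappa,\kappa)$-sequence-locality at every
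regular $\kappa$ carrying no uniform $\theta^+$-complete ultrafilter.
Our class has a single axiom, saying that the fibres of a ternary relation
have size at most $\theta$, and its amalgams are unions. The two types come
from the even and the odd finite subsets of the partitions of $\kappa$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In an a.e.c.\ (abstract elementary class, see \cite{Ba}) $\gk$ with
amalgamation, the equality $\tp(b_0,M,N_0)=\tp(b_1,M,N_1)$ of orbital types
means that there are $\le_\gk$-embeddings $f_\ell:N_\ell\to N^*$ $(\ell=0,1)$
which agree on $M$ and satisfy $f_0(b_0)=f_1(b_1)$. Without amalgamation one
takes the transitive closure of this relation. Witnesses over the members of
a chain need not fit together, so the following property can fail.

\begin{definition}\label{z1}
For regular $\kappa$, call $\gk$ \emph{$(\lambda,\kappa)$-sequence-local} if,
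whenever $\langle M_\alpha:\alpha\le\kappa\rangle$ is a $\le_\gk$-increasing
continuous chain of models of size $\lambda$, each type over $M_\kappa$ is
determined by its restrictions to the $M_\alpha$, $\alpha<\kappa$.
Likewise with $\le\lambda$ in place of $\lambda$.
\end{definition}

Baldwin and Shelah \cite{BlSh} obtained failures of locality from abelian
groups. Shelah \cite[1.3]{Sh} then found, for each $\theta$, one class with
$\LST$ number $\theta$ in which locality fails at every $\kappa$ where it
possibly can. In \S1 we reprove this result; see Theorem \ref{main}.

The proof in \cite{Sh} uses a group of size $\sigma=\theta^{\aleph_0}$
acting on fibres indexed by ${}^\kappa\sigma\times\kappa$, with orbit
equivalence relations on tuples and a relation for each map
$\sigma\to\sigma$. It finds the ultrafilter by showing that certain finite
sets stabilize along a countably directed order on ${}^\kappa\sigma$. The
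vocabulary then has to be brought down to size $\theta$, and amalgamation
comes from the transfer theorem of \cite{BlSh}. The simplest earlier
treatment we know, and the closest to ours, is that of Boney and Unger
\cite{BU}, on which \cite{BL} also relies. They streamline and generalize the
construction, and correct it with regard to intersections \cite[4.6]{BU}.
They use the group action, parity and difference predicates, a refinement
relation and the stabilization argument, and the $\LST$ number $\sigma$ in
their applications must satisfy $\sigma^{\aleph_0}=\sigma$. The recent classes
of groups in \cite{HMW} fail $(<\mu)$-tameness for regular $\mu$ below the
first measurable, but they depend on $\mu$ and do not give Shelah's theorem.

Here we start from one observation: a family which contains an odd number of
pieces of every partition into at most $\theta$ pieces is, below some set, a
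$\theta^+$-complete ultrafilter (Claim \ref{odd}). No refinement order and no
cardinal arithmetic are involved. A single binary relation is enough to read
such a family off an isomorphism (Claim \ref{twist}). So the class needs no
group, no sorts and no names for the elements of a fibre. It only has to keep
the fibres small, and then amalgamation and intersections are immediate.
In \S2 we note what the same proof says about tameness.

Several ideas are borrowed. Twisting finite sets by symmetric difference with
``the value at $\alpha$'' is from \cite{Sh}. Attaching a structure to a point,
so that isomorphism becomes equality of types, is from \cite{BlSh}. Partitions
appear in this context in \cite[\S2]{BU}. The comparison of even and odd sets
is an infinite form of the construction of Cai, F\"urer and Immerman
\cite{CFI}, in the version for linear systems found in \cite{AMR}.
Claim \ref{odd} is a parity variant of the Galvin--Horn description of
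ultrafilters by partitions \cite{GH}, and its splitting step is familiar from
the theory of slender groups \cite[Ch.~III]{EM}. Forbidding small sets to grow
in $\le_\gk$-extensions is a standard device, used for instance in \cite{HMW}.

\begin{notation}
Throughout, $\theta$ and $\kappa$ are infinite cardinals. A
\emph{$\theta$-partition} of $A$ is a set of at most $\theta$ pairwise disjoint
non-empty sets, its \emph{pieces}, whose union is $A$. A set is \emph{odd} if
it is finite and has an odd number of elements. Symmetric difference is
denoted by $\triangle$.
\end{notation}

\section{An a.e.c.\ with small fibres}

\begin{claim}\label{odd}
Assume that $\cU$ is a family of non-empty subsets of a set $S\ne\emptyset$,
and that $\cU\cap P$ is odd for every $\theta$-partition $P$ of $S$.
\underline{Then} for some $A\in\cU$,
\[
D=\{X\subseteq S: X\cap A\in\cU\}
\]
is a $\theta^+$-complete ultrafilter on $S$.
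\end{claim}

\begin{proof}
First,
\begin{enumerate}
\item[$(*)_1$] every $\theta$-partition $P$ of a set $A\in\cU$ has a piece
in $\cU$.
\end{enumerate}
[Why? This is clear if $A=S$. Otherwise the partition $\{A,S\setminus A\}$
shows that $S\setminus A\notin\cU$; now use the partition
$P\cup\{S\setminus A\}$.]
\begin{enumerate}
\item[$(*)_2$] Some $A\in\cU$ does not include two disjoint members of $\cU$.
\end{enumerate}
[Why? The partition $\{S\}$ shows that $A_0:=S\in\cU$. If $(*)_2$ fails,
choose inductively disjoint $A_{n+1},B_n\in\cU$ included in $A_n$. The $B_n$,
together with the rest of $S$ if it is non-empty, form a $\theta$-partition of
$S$ with infinitely many pieces in $\cU$, a contradiction.]

Fix such an $A$ and define $D$ from it. Then $\emptyset\notin D$, and by
$(*)_1$, for each $X\subseteq S$ at least one of $X$, $S\setminus X$ is in $D$.
\begin{enumerate}
\item[$(*)_3$] If $X_i\in D$ for $i<\theta$, then
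$\bigcap_{i<\theta}X_i\ne\emptyset$.
\end{enumerate}
[Why? Otherwise partition the points $x\in A$ according to the least $i$ with
$x\notin X_i$. By $(*)_1$ some piece, say the $i$-th, is in $\cU$. It is
disjoint from $X_i\cap A\in\cU$, contrary to the choice of $A$.]

Finally, suppose $Y\subseteq S$ includes the intersection of at most $\theta$
members of $D$. Then $S\setminus Y\notin D$ by $(*)_3$, so $Y\in D$. Hence $D$
is a $\theta^+$-complete ultrafilter.
\end{proof}

\begin{claim}\label{twist}
Assume that $\kappa$ is regular and carries no uniform $\theta^+$-complete
ultrafilter. Let $\Pi$ be the set of $\theta$-partitions of $\kappa$, and let
\[
H=\{(P,u):P\in\Pi\text{ and }u\text{ is a finite subset of }P\}.
\]
Regard $\kappa,\Pi,H$ as pairwise disjoint. Let $E$ be the binary relation on
$\kappa\cup H$ which holds in just the following cases:
\begin{enumerate}
\item[$\circledast_1$] $(P,u)\mathrel{E}(Q,v)$ when $u\cap Q=v\cap P$;
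\item[$\circledast_2$] $\beta\mathrel{E}(P,u)$ when $\beta<\kappa$ and some
member of $u$ is a subset of $\beta$.
\end{enumerate}
\underline{Then}:
\begin{enumerate}
\item[(a)] For $\alpha<\kappa$, let $P(\alpha)$ be the piece of $P$ containing
$\alpha$. The map $g_\alpha$ which fixes each $\beta<\alpha$ and sends each
$(P,u)$ to $(P,u\mathbin\triangle\{P(\alpha)\})$ is an automorphism of
$(\alpha\cup H,E)$.
\item[(b)] No partial isomorphism of $(\kappa\cup H,E)$ fixes every
$\beta<\kappa$ and sends every $(P,\emptyset)$ to a pair $(P,u_P)$ with $u_P$
odd.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The map $g_\alpha$ is its own inverse. We have
\[
\{P(\alpha)\}\cap Q=\{A\in P\cap Q:\alpha\in A\}=\{Q(\alpha)\}\cap P,
\]
so $g_\alpha$ changes both sides of the equation in $\circledast_1$ by
symmetric difference with the same set. If $\beta<\alpha$ then
$P(\alpha)\not\subseteq\beta$, so adding or removing $P(\alpha)$ does not
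affect $\circledast_2$.

(b) Suppose there is such a map. All the pairs $(P,\emptyset)$ are
$E$-related to one another, and no $\beta<\kappa$ is $E$-related to any of
them. So the same holds for the pairs $(P,u_P)$. That is,
$u_P\cap Q=u_Q\cap P$ for all $P,Q\in\Pi$, and every member of
$\cU:=\bigcup_{P\in\Pi}u_P$ is unbounded in $\kappa$. For each $P\in\Pi$ the
set
\[
\cU\cap P=\bigcup_{Q\in\Pi}(u_Q\cap P)=\bigcup_{Q\in\Pi}(u_P\cap Q)=u_P
\]
is odd. Claim \ref{odd} now gives a $\theta^+$-complete ultrafilter on $\kappa$
each member of which includes a member of $\cU$, and so is unbounded. As
$\kappa$ is regular, this ultrafilter is uniform, a contradiction.
\end{proof}

\begin{theorem}[Shelah]\label{main}
For each infinite $\theta$ there is an a.e.c.\ $\gk=\gk_\theta$ such that:
\begin{enumerate}
\item[(a)] $\LST(\gk)=|\tau_\gk|=\theta$;
\item[(b)] $\gk$ has amalgamation and joint embedding;
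\item[(c)] $\gk$ admits intersections;
\item[(d)] for every regular $\kappa$ carrying no uniform $\theta^+$-complete
ultrafilter, $\gk$ is not $(2^\kappa,\kappa)$-sequence-local, and so not
$(\le 2^\kappa,\kappa)$-sequence-local.
\end{enumerate}
\end{theorem}

Clause (c) refers to the following notion from \cite{BlSh}.

\begin{definition}\label{int}
An a.e.c.\ $\gk$ \emph{admits intersections} if for each model $M$ of $\gk$ and
each non-empty $A\subseteq M$ there is a least $\le_\gk$-submodel $\cl(A,M)$ of
$M$ containing $A$, and this operation commutes with isomorphisms and is
unchanged when $M$ is replaced by a $\le_\gk$-extension.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ consist of a ternary predicate $R$, a binary predicate $E$, and
$\theta$ unary predicates whose only purpose is to make $|\tau|=\theta$. The
\emph{fibres} of a $\tau$-model $M$ are the sets
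$R^M(a,b)=\{c:(a,b,c)\in R^M\}$. Call $B\subseteq M$ \emph{closed} if
$R^M(a,b)\subseteq B$ for all $a,b\in B$. Define $\gk=(K,\le_\gk)$ as follows.
\begin{enumerate}
\item[$\boxtimes_1$] $K$ is the class of $\tau$-models all of whose fibres have
size at most $\theta$. For $M,N\in K$, let $M\le_\gk N$ iff $M$ is a submodel
of $N$ which is closed in $N$.
\end{enumerate}
Thus a submodel $M$ of $N\in K$ satisfies $M\le_\gk N$ iff
$R^M(a,b)=R^N(a,b)$ for all $a,b\in M$.
\begin{enumerate}
\item[$\boxtimes_2$] $\gk$ is an a.e.c.\ satisfying (a) and (c).
\end{enumerate}
[Why? Invariance under isomorphisms, the partial order axioms and coherence
are immediate from the last sentence. In the union of a $\le_\gk$-chain, the
fibre of $(a,b)$ is the same as in any member containing $a,b$. So the union
is in $K$, is a $\le_\gk$-extension of each member, and is a
$\le_\gk$-submodel of any common $\le_\gk$-extension of the members.

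Let $\cl(A,M)$ be obtained from $A$ by adding the fibres of all pairs and
repeating this $\omega$ times. It is the least closed set containing $A$, and
it has size at most $|A|+\theta$. The process commutes with isomorphisms and
runs identically in any $\le_\gk$-extension of $M$. This gives (c) and
$\LST(\gk)\le\theta$. Equality holds, as a fibre may have size $\theta$.]
\begin{enumerate}
\item[$\boxtimes_3$] $\gk$ satisfies (b).
\end{enumerate}
[Why? Let $M_0\le_\gk M_1,M_2$, where we may assume $M_1\cap M_2=M_0$. Let
$M_3=M_1\cup M_2$, each predicate being the union of its two interpretations.
Then $M_1,M_2$ are submodels of $M_3$. If $a,b\in M_1$ and
$(a,b,c)\in R^{M_2}$, then $a,b\in M_0$, hence $c\in M_0$. So $M_1$ is closed
in $M_3$, and likewise $M_2$. Every non-empty fibre of $M_3$ is therefore a
fibre of $M_1$ or of $M_2$, so $M_3\in K$. For joint embedding take the
disjoint union.]

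For (d), let $\kappa,\Pi,H,E$ be as in Claim \ref{twist}, and take two new
points $a_0,a_1$.
\begin{enumerate}
\item[$\boxtimes_4$] Let $N$ have universe
$\Pi\cup\kappa\cup H\cup\{a_0,a_1\}$, with the unary predicates empty,
$E^N=E$, and
\[
R^N=\{(a_\ell,P,(P,u)):\ell<2,\ (P,u)\in H,\ |u|\equiv\ell \bmod 2\}.
\]
For $\alpha\le\kappa$ let $M_\alpha=N\rest(\Pi\cup\alpha)$ and
$N_\alpha=N\rest(\Pi\cup\alpha\cup H\cup\{a_0,a_1\})$.
\end{enumerate}
Each $P\in\Pi$ has at most $\theta$ finite subsets, so $N\in K$. Also
$M_\alpha\le_\gk N_\alpha\le_\gk N$, because $M_\alpha$ omits $a_0,a_1$ and
$N_\alpha$ includes $H$. There are $2^\kappa$ equivalence relations on
$\kappa$, and already $2^\kappa$ with two classes, so $|\Pi|=2^\kappa$. Hence
$\langle M_\alpha:\alpha\le\kappa\rangle$ is a $\le_\gk$-increasing continuous
chain of models of size $2^\kappa$. Let $p_\ell=\tp(a_\ell,M_\kappa,N)$.
\begin{enumerate}
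\item[$\boxtimes_5$] $p_0\rest M_\alpha=p_1\rest M_\alpha$ for every
$\alpha<\kappa$.
\end{enumerate}
[Why? Extend the map $g_\alpha$ of \ref{twist}(a) by fixing $\Pi$ pointwise
and exchanging $a_0$ and $a_1$. Since $g_\alpha$ reverses the parity of $u$,
the extension preserves $R$ as well as $E$. So it is an automorphism of
$N_\alpha$ over $M_\alpha$ taking $a_0$ to $a_1$.]
\begin{enumerate}
\item[$\boxtimes_6$] $p_0\ne p_1$.
\end{enumerate}
[Why? Otherwise there are $\le_\gk$-embeddings $f_0,f_1:N\to N^*$ which agree
on $M_\kappa$ and satisfy $f_0(a_0)=f_1(a_1)$. Such embeddings map fibres
\emph{onto} fibres, so for each $P\in\Pi$,
\[
f_0[R^N(a_0,P)]=R^{N^*}(f_0(a_0),f_0(P))=f_1[R^N(a_1,P)].
\]
Thus the partial isomorphism $f_1^{-1}\circ f_0$ of $N$ is defined at
$(P,\emptyset)$, and sends it to some $(P,u_P)$ with $u_P$ odd. It also fixes
every $\beta<\kappa$. This contradicts \ref{twist}(b).]

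By $\boxtimes_5$ and $\boxtimes_6$, clause (d) holds.
\end{proof}

\begin{remark}
1) No relation between $\kappa$ and $\theta$ was assumed. The $M_\alpha$ have
size $2^\kappa$ even when $2^\kappa<\theta^\kappa$.

\noindent
2) Adding $\lambda$ points, in no relation, to all the models of $\boxtimes_4$
shows that $(\lambda,\kappa)$-sequence-locality fails for every
$\lambda\ge2^\kappa$.
\end{remark}

The set of cardinals in \ref{main}(d) cannot be enlarged. This is the separate
result \cite[1.7]{Sh}, which was not used above. For completeness we recall
the usual ultraproduct argument.

\begin{claim}\label{converse}
Assume that $\gk$ is any a.e.c.\ with $\LST(\gk)+|\tau_\gk|\le\theta$, and that
$D$ is a uniform $\theta^+$-complete ultrafilter on the regular cardinal
$\kappa$. \underline{Then} $\gk$ is $(\lambda,\kappa)$-sequence-local for
every $\lambda$.
\end{claim}

\begin{proof}
We use \L o\'s's theorem for a.e.c.\ \cite[4.3]{Bo}: under these assumptions,
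ultraproducts by $D$ preserve membership in the class and
$\le_\gk$-embeddings, and the diagonal maps $j:N\to N^\kappa/D$ are
$\le_\gk$-embeddings.

Let $\langle M_\alpha:\alpha\le\kappa\rangle$ be as in \ref{z1}, and suppose
that the types $p_\ell=\tp(b_\ell,M_\kappa,N_\ell)$, $\ell=0,1$, agree on each
$M_\alpha$, $\alpha<\kappa$. For each $\alpha$ fix a finite sequence of
amalgams witnessing this. Its length is constant on a set in $D$. Taking
ultraproducts, $j(b_0)$ in $N_0^\kappa/D$ and $j(b_1)$ in $N_1^\kappa/D$ have
the same type over $M^*=\prod_{\alpha<\kappa}M_\alpha/D$. By uniformity each
element of $M_\kappa$ lies in $D$-almost all $M_\alpha$. So
$j[M_\kappa]\subseteq M^*$, and $j[M_\kappa]\le_\gk M^*$ by coherence.
Restricting to $j[M_\kappa]$ and pulling back along $j$ gives $p_0=p_1$.
\end{proof}

\section{Tameness of types in the same a.e.c.}

An a.e.c.\ is \emph{$(<\kappa)$-tame} if each type over a model is determined
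by its restrictions to the $\le_\gk$-submodels of size $<\kappa$.

\begin{conclusion}\label{tame}
Assume that $\kappa>\theta$ and $\gk_\theta$ is $(<\kappa)$-tame. Let $F$ be a
family of subsets of $S\ne\emptyset$, any fewer than $\kappa$ of which have a
common point. \underline{Then} $F$ extends to a $\theta^+$-complete
ultrafilter on $S$.
\end{conclusion}

\begin{proof}
Let $I=\{S\setminus X:X\in F\}$. Build $N$ as in \S1, with $\Pi$ now the set
of $\theta$-partitions of $S$, and with the members of $I$ in place of the
ordinals $\beta<\kappa$. Let $M=N\rest(\Pi\cup I)$. If $M'\le_\gk M$ has size
$<\kappa$, choose $s\in S$ outside all members of $I\cap M'$. Twisting by
$P(s)$ shows, as in \ref{twist}(a) and $\boxtimes_5$, that $a_0,a_1$ have the
same type over $M'$.

By tameness they have the same type over $M$. As in $\boxtimes_6$ and the
proof of \ref{twist}(b), we obtain a family $\cU$ satisfying the assumption of
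\ref{odd}, no member of which is included in a member of $I$. The ultrafilter
given by \ref{odd} is then disjoint from $I$, so it extends $F$.
\end{proof}

In particular we get fine $\theta^+$-complete ultrafilters on
$[\lambda]^{<\kappa}$ for all $\lambda\ge\kappa$. So if $\kappa>\aleph_0$ and
all a.e.c.\ with $\LST$ number below $\kappa$ are $(<\kappa)$-tame, then
$\kappa$ is almost strongly compact. This is proved in \cite{BU} under the
further assumption that $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$.

\end{document}
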